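\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}\newcommand{\Zb}{\overline{\mathbb Z}}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}\newcommand{\cX}{\mathcal X}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}
\newcommand{\fP}{\mathfrak P}\newcommand{\fS}{\mathfrak S}
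\newcommand{\bK}{\mathbf K}\newcommand{\ee}{\mathbf e}
\newcommand{\ma}{\mathsf a}\newcommand{\mn}{\mathsf n}
\newcommand{\mw}{\mathsf w}\newcommand{\Nm}{\mathrm N}
\newcommand{\new}{\mathrm{new}}\newcommand{\opt}{\mathrm{opt}}
\newcommand{\can}{\mathrm{can}}\newcommand{\rs}{\mathrm{RS}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\nrd}{nrd}

\title[Local constants in the Harris--Venkatesh conjecture]
{Local constants in the Harris--Venkatesh conjecture at every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
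We compute the ratio of the Rankin--Selberg periods of a locally dihedral
newform of weight $1$ and of its optimal form by one formula valid at every
prime. This completes and corrects the values given by R.~Zhang. We then remove
the locally dihedral hypothesis from the comparison, by attaching to every
newform of weight $1$ a canonical two-variable form whose period is
$L'(\Ad(\rho_f),0)$. For imaginary dihedral forms we deduce the
Harris--Venkatesh identity with its exact constant and with no prime inverted.
Once $6$ and the level are inverted, the multiplier is $1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f=\sum_n a_n\ee(nz)$, where $\ee(z):=e^{2\pi iz}$, be a cuspidal newform of
weight $1$ and level $N$. Write $f^*$ for the newform with coefficients
$\overline{a_n}$, $\rho_f$ for the Artin representation of $f$, and $R$ for the
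ring of integers of $\Q(f)$. We view $\overline\Q$ inside $\C$ and denote complex
conjugation by $\iota$. The matrices $x_\sigma:=2\rho_f(\sigma)-\Tr\rho_f(\sigma)$,
for $\sigma\in G_\Q$, span an $R$-lattice $M_{\Ad}$ in the trace-free adjoint
representation $\Ad(\rho_f)$. Put
\[
  \cU:=\Hom_{R[G_\Q]}\bigl(M_{\Ad},\Zb^\times\otimes R\bigr).
\]
For a prime $p\nmid 6N$, choose a place $\fP\mid p$ of $\overline\Q$ and an
arithmetic Frobenius element $\phi$ at $\fP$. An element $u\in\cU$ has regulators
\[
  \Reg_\R(u):=\log|u(x_\iota)|\in\C,\qquad
  \Reg_{\F_p^\times}(u):=u(x_\phi)\bmod\fP\in\F_p^\times\otimes R .
\]
Tensor products of multiplicative groups are written additively.

The \'etale Shimura covering of $X_0(p)$ has group
$\Sigma_p:=\F_p^\times/\mu_{12}(\F_p)$. It defines a functional
$\fS_p\colon S_2(\Gamma_0(p),\Z)\to\Sigma_p$, which we extend linearly to larger
coefficient rings. Its sign is a convention, fixed in \eqref{eq:sign}. With
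$g_p:=\Tr^{Np}_p\bigl(f(z)f^*(pz)\bigr)$, set
\[
  \|f\|_\R^2:=\int_{X_0(N)}|f|^2\,\frac{dx\,dy}{y},\qquad
  \|f\|^2_{\F_p^\times}:=\fS_p(g_p)\in\F_p^\times\otimes R\bigl[\tfrac1{6N}\bigr].
\]

\begin{conjecture}[Harris--Venkatesh \cite{hv}]\label{conj:hv}
There are $u\in\cU$ and an integer $m\ge1$ with
$m\|f\|^2_{\F_p^\times}=\Reg_{\F_p^\times}(u)$ for all primes $p\nmid 6N$.
\end{conjecture}

Darmon--Harris--Rotger--Venkatesh \cite{dhrv} proved this for dihedral forms with
restricted ramification, and Lecouturier \cite{lec-hv} obtained further cases up
to sign. Zhang \cite{z1} proved it for all imaginary dihedral forms, by comparing
$f^\new:=f\otimes f^*$ with a two-variable \emph{optimal form} $f^\opt$, and
related $u$ to the Stark unit in \cite{z2}. The constants in this comparison are
the subject of \cite{z3}.

Three limitations remain in \cite{z3}. Its main theorem gives the local constant
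only at odd primes where the quadratic algebra and the character are not both
ramified. The optimal form is undefined when $\rho_f$ is primitive at $2$.
Finally, the resulting multiplier $m$ contains $\prod_{q\mid N}(q-1)^2$ and
further factors that are not evaluated. We address these in turn.

\subsection*{The comparison with optimal forms}
Let $\cP_\rs$ be the invariant Petersson pairing on $\pi_f\otimes\pi_{f^*}$,
normalized by $\cP_\rs(f^\new)=\|f\|^2_\R/[\SL_2(\Z):\Gamma_0(N)]$. The form $f$ is
\emph{locally dihedral} if for each prime $q\mid N$ one has
$\pi_{f,q}\cong\pi(\chi_q)$, with $\chi_q$ a character of a quadratic \'etale
$\Q_q$-algebra $K_q$. Let $e$ be the ramification index of $K_q$ and $(q^d)$ its
discriminant. Put $\xi_q(x):=\chi_q(x/\bar x)$, and let
$\cO_\xi=\Z_q+q^n\cO_{K_q}$ be the largest order on whose units $\xi_q$ is trivial.

\begin{theorem}\label{thm:ratio}
If $f$ is locally dihedral, then
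$\cP_\rs(f^\new)/\cP_\rs(f^\opt)=\prod_{q\mid N}\alpha_{\chi_q}$, where for every
prime $q\mid N$
\[
  \alpha_{\chi_q}=
  \frac{\chi_q(-1)\,e^2\,[\cO_{K_q}^\times:\cO_\xi^\times]}
  {q^{n+d}\,(1+q^{-1})\,(1-|a_q|^2q^{-1})\,L_q(\Ad(\rho_f),1)} .
\]
Explicitly, with $\varpi_1,\varpi_2$ or $\varpi$ the prime elements of $K_q$,
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|l}
 K_q& &\chi_q(-1)\,\alpha_{\chi_q}\\ \hline
 \text{split}&n=0&(q-1)(q-\xi_q(\varpi_1))(q-\xi_q(\varpi_2))/(q^2(q+1))\\
 \text{split}&n>0,\ a_q\ne0&(q-1)/(q+1)\\
 \text{split}&n>0,\ a_q=0&(q-1)^2/(q(q+1))\\
 \text{inert}&n=0&(q^2-1)/q^2\\
 \text{inert}&n>0&(q+1)/q\\
 \text{ramified}&n=0,\ a_q=0&4(q-\xi_q(\varpi))/(q^d(q+1))\\
 \text{ramified}&\text{otherwise}&4q/(q^d(q+1)).
\end{array}
\]
\end{theorem}

Rows two to five differ from the values in \cite[Theorem~4]{z3}.
Remark~\ref{rem:compare} locates the discrepancies and gives direct checks.

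\subsection*{Canonical forms for all newforms}
Let $N_{\Ad}$ be the conductor of $\Ad(\rho_f)$. Let $N_0$ be the product of the
primes $q$ such that $q^2\,\|\,N$ and $\Ad(\rho_f)$ is unramified at $q$. Thus
$N_0=1$ if $f$ has minimal level among its twists. Put
\[
  c_f:=\frac{N}{\sqrt{N_{\Ad}}}\prod_{q\mid N}
  \frac1{(1-|a_q|^2q^{-1})\,L_q(\Ad(\rho_f),1)} .
\]

We show in Theorem~\ref{thm:free} that the diagonal $\GL_2(\Z_q)$-invariants of
$\pi_{f,q}\otimes\pi_{f^*,q}$ always form a free $\C[T_q]$-module of rank one, and
we give an explicit generator, characterized by its zeta integral. The product of
these generators is the \emph{canonical form} $f^\can$. It takes the place of
$f^\opt$, involves no choice of $(K_q,\chi_q)$, and exists also when $\rho_f$ is
primitive at $2$. Restricting it to the $p$-th Hecke correspondence gives a form
$g_p^\can\in S_2(\Gamma_0(p))$.

\begin{theorem}\label{thm:can}
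Let $f$ be any cuspidal newform of weight $1$. Then $N_0c_f\in R$, and:
\begin{enumerate}
\item[(a)] $\cP_\rs(f^\can)=L'(\Ad(\rho_f),0)$ and
  $\|f\|_\R^2=c_f\,\cP_\rs(f^\can)$.
\item[(b)] For every prime $p\nmid6N$, the form $g_p^\can$ has coefficients in
  $\Zb$, the form $N_0g_p$ has coefficients in $R$, and
  \[
    g_p=\prod_{q\mid N}P_q(T_q)\,g_p^\can,\qquad
    \fS_p(N_0g_p)=N_0c_f\,\fS_p(g_p^\can)\quad\text{in }\Sigma_p\otimes\Zb,
  \]
  where the $P_q$ are the polynomials of Proposition~\ref{prop:new}.
\end{enumerate}
\end{theorem}

So the real norm and the norm modulo $p$ have the same local constant, also for
exotic forms, and the comparison loses no factor $q\pm1$. The identity
$\|f\|^2_\R=c_fL'(\Ad(\rho_f),0)$ contained in (a) is a form of Rankin's classical
formula.

\subsection*{The exact Harris--Venkatesh identity}
Suppose that $\rho_f$ is induced from an imaginary quadratic field $K$, with class
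number $h_K$ and $w_K$ roots of unity. Proposition~\ref{prop:unit} constructs an
element $u_\Delta\in\cU$ from values of the discriminant function. Write
$\fS_p^{12}$ for the composite of $\fS_p$ with the injection
$\Sigma_p\to\F_p^\times$, $x\mapsto x^{12}$.

\begin{theorem}\label{thm:hv}
Let $f$ be imaginary dihedral, and set
\[
  m:=12\,w_KN_0,\qquad u:=-h_KN_0c_f\,u_\Delta\in\cU .
\]
Then $m\|f\|^2_\R=\Reg_\R(u)$, and for every prime $p\nmid6N$,
\[
  \fS_p^{12}(w_KN_0\,g_p)=\Reg_{\F_p^\times}(u)\qquad\text{in }\F_p^\times\otimes R.
\]
In particular, Conjecture~\ref{conj:hv} holds with this pair $(m,u)$, and the
element $u_f:=u/m$ of $\cU[1/(6N)]$ satisfies $\|f\|^2_\R=\Reg_\R(u_f)$ and
$\|f\|^2_{\F_p^\times}=\Reg_{\F_p^\times}(u_f)$ for every $p\nmid 6N$.
\end{theorem}

Thus the multiplier is $1$ over $R[1/(6N)]$, and one $u_f$ serves for all
$p\nmid6N$, where \cite[Theorem~1]{z2} requires $p$ to be large. This also removes
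the extra prime allowed in \cite[Remark~1.3]{dhrv}. Over $R$ itself, $m=24$ for
every twist-minimal form with $w_K=2$, and the identity includes the primary
components at $2$, $3$ and the primes dividing $N$. We do not prove
Conjecture~\ref{conj:hv} for real dihedral or exotic forms.

\subsection*{Outline}
Section~\ref{sec:local} fixes the local notation, and Section~\ref{sec:inj} shows
that a spherical vector is determined by its zeta integral.
Sections~\ref{sec:opt} and~\ref{sec:new} compute the zeta integrals of optimal,
canonical and new vectors. Theorems~\ref{thm:ratio}, \ref{thm:can}
and~\ref{thm:hv} are proved in Sections~\ref{sec:ratio}, \ref{sec:cf}
and~\ref{sec:m}. The last proof follows the strategy of \cite{dhrv}: a trace
identity, then an evaluation of the Shimura class on theta series.

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\section{Local periods and Kirillov kernels}\label{sec:local}

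In Sections~\ref{sec:local}--\ref{sec:new}, $F$ is a non-archimedean local field of
characteristic $0$ and any residue characteristic. It has ring of integers $\cO$,
uniformizer $\varpi$ and residue field $\F_q$, and $\psi$ is an additive character
of conductor $\cO$. Conductor exponents are denoted by $o(\cdot)$. Put
$G:=\GL_2(F)$, $\bK:=\GL_2(\cO)$ and
\[
 \ma(y):=\begin{pmatrix}y&\\&1\end{pmatrix},\quad
 \mn(x):=\begin{pmatrix}1&x\\&1\end{pmatrix},\quad
 \mw:=\begin{pmatrix}&1\\1&\end{pmatrix},\quad \epsilon:=\ma(-1).
\]
Let $U_0(\varpi^i)\subset\bK$ consist of the matrices that are upper triangular
modulo $\varpi^i$. Both $\cO^\times$ and $\bK$ have volume $1$.

Let $\pi$ be a principal series $\pi(\chi_1,\chi_2)$ with $\chi_1,\chi_2$ unitary,
or a unitary supercuspidal representation. Every $\pi_{f,q}$ is of this kind. Write
$\omega$ for the central character, $\rho$ for the Langlands parameter, and
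$b:=o(\Ad\rho)/2$.

\subsection{Zeta integrals}
The group $G$ acts diagonally on the product of Whittaker models
$\cV:=\cW(\pi,\psi)\otimes\cW(\widetilde\pi,\psi)$, with trivial central character.
Put $\cM:=\cV^{\bK}$, and let $W^\sharp\in\cM$ be the $\bK$-average of $W\in\cV$.
By the theory of the Kirillov model \cite[\S2]{jl}, $W$ is determined by its
\emph{kernel}
\[
  A_W(y_1,y_2):=W(\ma(y_1),\ma(-y_2)).
\]
The kernel is invariant under an open subgroup of $\cO^\times\times\cO^\times$, and
\begin{equation}\label{eq:borel}
  A_{\mn(x)\ma(t)W}(y_1,y_2)=\psi(x(y_1-y_2))\,A_W(ty_1,ty_2).
\end{equation}

Let $\varphi_s(g):=|\det g|^s\max(|g_{21}|,|g_{22}|)^{-2s}$. For
$\operatorname{Re}s>0$ define
\begin{equation}\label{eq:zeta}
  Z(W,s):=\int_{F^\times\mn(F)\backslash G}W(g,\epsilon g)\varphi_s(g)\,dg
  =\int_{F^\times}A_{W^\sharp}(y,y)\,|y|^{s-1}d^\times y .
\end{equation}
The standard Kirillov pairing $\cP(W):=\int_{F^\times}A_W(y,y)\,d^\times y$ is
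$G$-invariant, so $\cP(W)=Z(W,1)$. The local period of \cite{z3} is
$\omega(-1)\cP$, and this sign cancels in every ratio.

The product $\zeta_F(2s)Z(W,s)$ is Jacquet's integral for the self-dual Schwartz
function $\one_{\cO^2}$. By \cite[Theorems~14.7 and~14.8]{jacquet}, and the equality
of Rankin--Selberg and Artin local factors \cite{ht}, there is a constant
$\varepsilon$ such that for all $W\in\cV$
\begin{equation}\label{eq:fe}
\begin{gathered}
  \Psi(W,s):=\frac{Z(W,s)}{(1+q^{-s})L(\Ad\rho,s)}\in\C[q^{\pm s}],\\
  \Psi(W,1-s)=\varepsilon\,q^{b(1-2s)}\,\Psi(W,s).
\end{gathered}
\end{equation}

For $W_1\in\cW(\pi,\psi)$, the function $W_1^\epsilon(g):=\overline{W_1(\epsilon g)}$
lies in $\cW(\widetilde\pi,\psi)$. If $W_0$ is the newvector with $W_0(1)=1$
\cite{cas}, then $W^\new:=W_0\otimes W_0^\epsilon$ is the product of the two
normalized newvectors. For unramified $\pi$ one has $\Psi(W^\new,s)=1$. For
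ramified $\pi$, write $L(\pi,s)=(1-\lambda q^{-s})^{-1}$, so that
$|\lambda|\in\{0,1\}$. Then $W_0(\ma(y))=|y|^{1/2}\lambda^{\ord y}\one_\cO(y)$, and
\begin{equation}\label{eq:pnew}
  \cP(W^\new)=(1-|\lambda|^2q^{-1})^{-1}.
\end{equation}

\subsection{Theta kernels}
Let $E/F$ be a quadratic \'etale algebra with norm $\Nm$, ramification index $e$
and discriminant $\varpi^d\cO$. Put $|t|_E:=|\Nm t|$. Let $\pi=\pi(\chi)$ for a
unitary character $\chi$ of $E^\times$, and put $\xi(t):=\chi(t/\bar t)$. Let $n$ be
least such that $\xi$ is trivial on the units of $\cO_n:=\cO+\varpi^n\cO_E$, and set
\[
  \cO_\xi:=\cO_n,\qquad h:=[\cO_E^\times:\cO_\xi^\times].
\]
Since $\rho\otimes\rho^\vee=\Ind 1\oplus\Ind\xi$, we have
\begin{equation}\label{eq:artin}
  (1-q^{-2s})\,\zeta_E(s)L(\xi,s)=(1+q^{-s})L(\Ad\rho,s).
\end{equation}

Give the norm-one group $E^1$, and its cosets, the measure with
$\vol(\cO_E^1)=1$. For $u\in F^\times$, sending a Schwartz function $\Phi$ on $E$ to
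\[
  y\longmapsto|y|^{1/2}\int_{u\Nm t=y}\Phi(t)\chi(t)\,dt
\]
is an $\SL_2(F)$-equivariant map from the Weil representation of $(E,u\Nm)$ to the
Kirillov model of $\pi(\chi)$. For $u=1$ this is the construction of $\pi(\chi)$ in
\cite[\S\S1,~3,~4]{jl}. The general case follows on translating by $\ma(u^{-1})$.

Write $\End_F(E)=E\oplus Ej$ with $j(z):=\bar z$, so that
$\det(t_1+t_2j)=\Nm t_1-\Nm t_2$. Take the product of the maps for $(u,\chi)$ and
$(-u,\chi^{-1})$. It is an $\SL_2(F)$-equivariant map $\Phi\mapsto W_{u,\Phi}$ from
the Weil representation of $(\End_F(E),u\det)$ to $\cV$, and $W_{u,\Phi}$ has kernel
\begin{equation}\label{eq:theta}
  |y_1y_2|^{1/2}\int_{u\Nm t_1=y_1}\int_{u\Nm t_2=y_2}
  \Phi(t_1+t_2j)\,\chi(t_1/t_2)\,dt_2\,dt_1 .
\end{equation}

For a lattice $L\subset E$, choose $u$ with $|u|=\vol(\cO_\xi)/\vol(L)$, and put
\[
  W_L:=W_{u,\Phi},\qquad \Phi:=\one_{\Hom(\cO_\xi,L)} .
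\]
The quadratic lattice $(\Hom(\cO_\xi,L),u\det)$ is isometric to $(M_2(\cO),\det)$,
so $W_L$ is fixed by $\SL_2(\cO)$. Hence $W_L^\sharp$ is the average of $W_L$ under
$\ma(\cO^\times)$, which is its average over the choices of $u$. By
\cite[Definition~2.7 and Lemma~2.8]{z3}, the local optimal form is
\[
  W^\opt=W_{\cO_\xi}\qquad(\text{with }u=1).
\]

\section{Non-vanishing of zeta integrals on spherical vectors}\label{sec:inj}

Let $I:=U_0(\varpi)$. The operator $U:=\sum_{x\in\cO/\varpi}\mn(x)\ma(\varpi)$ acts
on $\cV^I$, and the Hecke operator $T:=U+\ma(\varpi^{-1})$ acts on $\cM$. By
\eqref{eq:borel}, the kernel of $W\in\cV^I$ is supported on $y_1-y_2\in\cO$, and
\begin{equation}\label{eq:U}
  A_{U^iW}(y_1,y_2)=q^i\,\one_\cO(y_1-y_2)\,A_W(\varpi^iy_1,\varpi^iy_2)
  \qquad(i\ge0).
\end{equation}
Moreover $U$ is invertible on $\cV^I$. Indeed $U=S\circ\mw\ma(\varpi)$, where
$\mw\ma(\varpi)$ normalizes $I$ and $S:=\sum_x\mn(x)\mw$ satisfies the Iwahori
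relation $(S-q)(S+1)=0$.

\begin{prop}\label{prop:inj}
For $W\in\cM$ one has $Z(TW,s)=(q^s+q^{1-s})Z(W,s)$. If $Z(W,s)$ vanishes
identically, then $W=0$.
\end{prop}

\begin{proof}
The first assertion follows from \eqref{eq:borel}, \eqref{eq:zeta} and
\eqref{eq:U}. For the second, let $\cV_0$ be the $G$-stable subspace of those $W$
with $W(g,\epsilon g)=0$ for all $g$. By Mellin inversion in \eqref{eq:zeta} and the
Iwasawa decomposition, it suffices to prove that $\cM\cap\cV_0=0$.

We claim that $U^2=1$ on $\cV_0^I$. Let $A$ be the kernel of $W\in\cV_0^I$; it
vanishes on the diagonal. If $\pi$ is supercuspidal, then $A$ vanishes near
$(0,0)$. Otherwise put $\nu:=\chi_1/\chi_2$. The asymptotics of Kirillov functions
\cite[\S3]{jl} show that near $(0,0)$ the function $A$ is
$|y_1y_2|^{1/2}\chi_2(y_1/y_2)$ times
\[
\begin{cases}
 c_1+c_2\nu(y_1)+c_3\nu(y_2)^{-1}+c_4\nu(y_1/y_2)&\text{if }\nu\ne1,\\
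 c_1+c_2\ord y_1+c_3\ord y_2+c_4\ord y_1\ord y_2&\text{if }\nu=1.
\end{cases}
\]
Vanishing on the diagonal forces $c_2=c_3=0$ if $\nu^2\ne1$, and
$c_4=c_2+c_3=0$ if $\nu=1$. So in every case, including that of quadratic $\nu$,
\[
  q^2A(\varpi^2y_1,\varpi^2y_2)=A(y_1,y_2)\quad\text{near }(0,0).
\]
The kernel of $(U^2-1)W$ therefore vanishes near $(0,0)$ and on the diagonal. Being
invariant under an open subgroup of $\cO^\times\times\cO^\times$, it vanishes on
$\{y_1-y_2\in\varpi^i\cO\}$ for large $i$. By \eqref{eq:U},
$U^i(U^2-1)W=0$. The claim follows because $U$ is invertible.

Now let $W\in\cM\cap\cV_0$ and $W':=\ma(\varpi^{-1})W\in\cV_0^I$. Then $UW'=qW$, so
$W'=U^2W'=qUW$ and $TW=(1+q^{-1})W'$. Thus $W'$ again lies in $\cM\cap\cV_0$. By
iteration, $W$ is fixed by $\ma(\varpi^i)\bK\ma(\varpi^{-i})$ for all $i\ge0$. It is
therefore fixed by all lower unipotent matrices, and by $\mw$, hence by all
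$\mn(x)$. By \eqref{eq:borel} its kernel vanishes off the diagonal as well, and
$W=0$.
\end{proof}

\section{Local periods of optimal and canonical forms}\label{sec:opt}

\subsection{Optimal forms}
Let $\pi=\pi(\chi)$, and normalize the measure on $E^\times$ by
$\vol(\cO_E^\times)=1/e$. It is compatible with the measures on $E^1$ and on
$\Nm(E^\times)\subset F^\times$. The isomorphism $E^\times/F^\times\to E^1$,
$v\mapsto\bar v/v$, preserves measures, since the maximal compact subgroups of both
sides have volume $1$. We obtain an isomorphism
\begin{equation}\label{eq:torus}
  \frac{E^\times\times E^\times}{\{(z,z^{-1}):z\in F^\times\}}
  \xrightarrow{\ \sim\ }\{(t_1,t_2):\Nm t_1=\Nm t_2\},\qquad
  (v_1,v_2)\mapsto(v_1v_2,v_1\bar v_2),
\end{equation}
which takes the quotient measure to $dt_1\,dt_2\,d^\times y$, where $y=\Nm t_1$.

For $i\ge1$ we have $\cO_i=\cO_i^\times\sqcup\varpi\cO_{i-1}$. If $n\ge1$, the set
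$\varpi\cO_{n-1}$ is stable under $\cO_{n-1}^\times$, on which $\xi$ is nontrivial.
So for every $n\ge0$,
\begin{equation}\label{eq:tate}
  \int_{\cO_\xi}\xi(v)|v|_E^s\,d^\times v=\vol(\cO_\xi^\times)L(\xi,s)
  =\frac{L(\xi,s)}{eh}.
\end{equation}

The next proof starts from the unfolding in \cite[Proposition~3.3]{z3}. It avoids
all case distinctions by factoring the integral, in a local analogue of
the formula $\Theta^*(E_s)=E_s\otimes E_s$ of \cite{z2}.

\begin{prop}\label{prop:opt}
For every lattice $L\subset E$,
\begin{equation}\label{eq:ZL}
  Z(W_L,s)=\frac{\chi(-1)}{eh}\,|u|^sq^{(2n+d)s}(1-q^{-2s})L(\xi,s)
  \int_L|v|_E^s\,d^\times v .
\end{equation}
In particular,
\[
  \cP(W^\opt)=\frac{\chi(-1)\,q^{n+d}}{e^2h}\,(1+q^{-1})L(\Ad\rho,1).
\]
\end{prop}

\begin{proof}
Averaging under $\ma(\cO^\times)$ does not change the last integral in
\eqref{eq:zeta}. So \eqref{eq:theta} and \eqref{eq:torus} give
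\[
  Z(W_L,s)=|u|^s\int_{(E^\times\times E^\times)/F^\times}
  \Phi\bigl(v_1(1+j)v_2\bigr)\,\xi(v_2)\,|v_1v_2|_E^s .
\]
The endomorphism $v_1(1+j)v_2$ is $z\mapsto v_1\Tr(v_2z)$. Write
$\cO_\xi=\cO+\cO\tau$ and $\delta:=\tau-\bar\tau$. The dual of $\cO_\xi$ under the
trace form is $L':=\delta^{-1}\cO_\xi$. Modulo $F^\times$ we may take $v_2$ in
$L'\smallsetminus\varpi L'$, and then the endomorphism lies in $\Hom(\cO_\xi,L)$
exactly when $v_1\in L$. Since $\xi(\varpi)=1$, we get
\[
  Z(W_L,s)=|u|^s(1-q^{-2s})\int_L|v_1|_E^s\,d^\times v_1
  \int_{L'}\xi(v_2)|v_2|_E^s\,d^\times v_2 .
\]
Now $\xi(\delta)=\chi(-1)$ and $|\delta|_E=q^{-2n-d}$, so \eqref{eq:tate} yields
\eqref{eq:ZL}. Finally, $|v|_E\,d^\times v$ is an additive Haar measure. It gives
$\cO_E$ the mass $\zeta_E(1)/e$, and so gives $\cO_\xi$ the mass
$q^{-n}\zeta_E(1)/e$. The last assertion follows from \eqref{eq:artin}.
\end{proof}

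\subsection{Canonical forms: the dihedral case}
The lattice $L=\cO_E$ gives a better vector than $L=\cO_\xi$.

\begin{prop}\label{prop:dih}
The vector $W:=\chi(-1)e^2h\,W_{\cO_E}^\sharp\in\cM$ has
$\Psi(W,s)=q^{(n+d)s}$. Its kernel vanishes unless $y_1/y_2\in\Nm(E^\times)$. If
$y_i=u_0\Nm t_i$ for $i=1,2$ and $\beta:=t_1+t_2j$, then
\begin{equation}\label{eq:count}
  |y_1y_2|^{-1/2}A_W(y_1,y_2)=\chi(-t_1/t_2)\sum_{(\fa,\fb)}\xi(\fb).
\end{equation}
The sum is over principal fractional ideals $\fa$ of $\cO_E$ and $\fb$ of
$\cO_\xi$, modulo simultaneous scaling by $F^\times$, such that
$\beta\fb\subset\fa$ and $\vol(\fb)/\vol(\fa)=|u_0|$.
\end{prop}

\begin{proof}
The value of $\Psi$ follows from \eqref{eq:ZL} and \eqref{eq:artin}, with
$|u|=q^{-n}$. The kernel of $W_{\cO_E}^\sharp$ is the integral of \eqref{eq:theta}
over $u\in\varpi^n\cO^\times$. By \eqref{eq:torus}, the argument of $\Phi$ in this
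integral may be parametrized as $v_1\beta v_2$, with $u=u_0/\Nm(v_1v_2)$. The
character then takes the value $\chi(t_1/t_2)\xi(v_2)$. Put
$\fa:=v_1^{-1}\cO_E$ and $\fb:=v_2\cO_\xi$. The conditions
$\Phi(v_1\beta v_2)=1$ and $|u|=q^{-n}$ become the two stated conditions. Each class
of pairs is a coset of the image of $\cO_E^\times\times\cO_\xi^\times$, which has
volume $1/(e^2h)$.
\end{proof}

\subsection{Canonical forms: the supercuspidal case}
Primitive supercuspidal representations are not theta lifts, so we work directly in
the Kirillov model. Such descriptions of $\bK$-stable subspaces go back to
Casselman \cite{cas2}.

\begin{prop}\label{prop:sc}
Let $\pi$ be supercuspidal, with $o:=o(\pi)$ minimal among its twists. Let
$H:=\{\lfloor o/2\rfloor,\lceil o/2\rceil\}$. There is a vector $W\in\cM$ with
\[
  A_W(y_1,y_2)=\begin{cases}|y_1|&\text{if }-\ord y_1\in H\text{ and }y_1-y_2\in\cO,\\
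  0&\text{otherwise,}\end{cases}
\]
and $\Psi(W,s)=q^{\lceil o/2\rceil s}$.
\end{prop}

\begin{proof}
We have $o\ge2$, $o(\omega)\le o/2$, and $o(\pi\otimes\mu)=\max(o,2o(\mu))$ for all
characters $\mu$ \cite[Proposition~3.4]{tunnell}. For a character $\mu$ of
$\cO^\times$, let $\kappa_{\mu,i}$ be the Kirillov function supported on
$\varpi^{-i}\cO^\times$ with $\kappa_{\mu,i}(\varpi^{-i}t)=\mu(t)$. The local
functional equation \cite[Theorem~2.18]{jl} shows that $\mw\kappa_{\mu,i}$ is a
multiple of $\kappa_{\omega\mu^{-1},i'}$, where $i'=o(\pi\otimes\mu^{-1})-i$.

Let $V$ be the span of the $\kappa_{\mu,i}$ with $i\in H$ and $o(\mu)\le i$. It is
the space of functions supported on $-\ord y\in H$ and invariant under translation
by $\cO$, so it is stable under the upper triangular matrices in $\bK$. If
$2o(\mu)\le o$, then $i'=o-i\in H$ and $o(\omega\mu^{-1})\le\lfloor o/2\rfloor\le i'$.
Otherwise $o(\mu)=i=(o+1)/2$, and $i'=i=o(\omega\mu^{-1})$. Hence $V$ is stable under
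$\mw$, and so under $\bK$.

The sum of $W_1\otimes W_1^\epsilon$ over an orthonormal basis of $V$ is therefore
fixed by $\bK$. Its kernel is the reproducing kernel of $V\subset L^2(F^\times)$,
which is $1-q^{-1}$ times the stated function. This proves that $W$ exists, and
$Z(W,s)=\sum_{i\in H}q^{is}$.

The factor $L(\Ad\rho,s)$ is $(1+q^{-s})^{-1}$ if $\rho$ is induced from the
unramified quadratic extension, and is $1$ otherwise. If $o$ is odd, we are in the
second case. If $o$ is even, then $Z(W,s)=q^{os/2}$, and we are in the first case
because $\Psi(W,s)$ is a Laurent polynomial. Both cases give the stated $\Psi$.
\end{proof}

\begin{theorem}\label{thm:free}
The number $b$ is an integer, and there is a unique $W^\can\in\cM$ with
\[
  Z(W^\can,s)=q^{bs}(1+q^{-s})L(\Ad\rho,s).
\]
It is a basis of $\cM$ over $\C[T]$. For $W\in\cV$ one has $W^\sharp=P(T)W^\can$,
where the polynomial $P$ is determined by
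\[
  Z(W,s)=P(q^s+q^{1-s})\,Z(W^\can,s).
\]
If $\rho$ has finite image, then $|y_1y_2|^{-1/2}A_{W^\can}(y_1,y_2)\in\Zb$ for all
$y_1,y_2$.
\end{theorem}

\begin{proof}
Multiplication by $\mu(-\det g_1/\det g_2)$ identifies the spaces $\cV$ for $\pi$
and $\pi\otimes\mu$. It commutes with $G$, preserves $Z$, and multiplies kernels by
$\mu(y_1/y_2)$. So Proposition~\ref{prop:dih} (with $E=F\oplus F$) and
Proposition~\ref{prop:sc} provide, for every $\pi$, a vector $W^\can\in\cM$ with
$\Psi(W^\can,s)=q^{b's}$ for some integer $b'$. Then \eqref{eq:fe} forces $b=b'$ and
$\varepsilon=1$.

For any $W$, the Laurent polynomial $q^{-bs}\Psi(W,s)$ is now invariant under
$s\mapsto1-s$. It is therefore a polynomial $P$ in $q^s+q^{1-s}$.
Proposition~\ref{prop:inj} gives $W^\sharp=P(T)W^\can$, the freeness, and the
uniqueness of $W^\can$. Integrality follows from the two formulas for the kernel. In
the supercuspidal case $y_1/y_2$ is a unit on the support, so twisting only
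introduces roots of unity.
\end{proof}

The same argument shows that the vector of Proposition~\ref{prop:dih} is $W^\can$,
and that $b=n+d$, for every presentation $\pi=\pi(\chi)$. For unramified $\pi$ we
have $W^\can=W^\new$. Related cyclicity and integrality results, for other Hecke
modules attached to Rankin--Selberg integrals, are due to Groutides \cite{gr1,gr2}.

\section{Local periods of newforms}\label{sec:new}

We next express the new vector in the basis $W^\can$. For trivial central
character, the zeta integral below was computed by Nelson--Pitale--Saha \cite{nps}.
The idea of using the functional equation for this purpose is theirs.

Let $\pi$ be ramified, and put $o:=o(\pi)$ and $k:=o-b$. Write $x:=q^s$ and
$x':=q^{1-s}$. Define $Q(X)=\sum_iQ_iX^i$ and $S_i$ by
\[
  Q(q^{-s}):=\frac{1-q^{-s}}{(1-|\lambda|^2q^{-s})L(\Ad\rho,s)},\qquad
  S_i(x+x'):=\frac{x^{i+1}-x'^{\,i+1}}{x-x'} .
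\]
For $i\ge-1$ the polynomial $S_i$ has integer coefficients, and $S_{-2}=-1/q$.

\begin{prop}\label{prop:new}
One has $[\bK:U_0(\varpi^o)]\,(W^\new)^\sharp=P_\pi(T)W^\can$, where
\[
  P_\pi=\sum_iQ_iS_{k-i},\qquad
  P_\pi(q+1)=\frac{q^k}{(1-|\lambda|^2q^{-1})L(\Ad\rho,1)} .
\]
For $\pi=\pi_{f,q}$, write $P_q:=P_\pi$. Then $P_q\in R[T]$ if $q\nmid N_0$, and
$qP_q\in R[T]$ if $q\mid N_0$.
\end{prop}

\begin{proof}
Put
\[
  Z_i:=Z(\ma(\varpi^i)W^\new,s)=\int|W_0(g)|^2\varphi_s(g\ma(\varpi^{-i}))\,dg.
\]
Let $\mw_o:=\mw\ma(\varpi^o)$. The function $\omega(\det g)^{-1}W_0(g\mw_o)$ is a
newvector of $\widetilde\pi$ with the same norm as $W_0^\epsilon$. Hence
$|W_0(g\mw_o)|=|W_0(\epsilon g)|$. Since $\mw_o^2$ is central and
$\ma(\varpi^{-o})\in F^\times\mw_o\bK$, this gives $Z_o=Z_0$.

For $g\in\bK$, the definition of $\varphi_s$ gives
\[
  \varphi_s(g\ma(\varpi^{-o}))-q^{-s}\varphi_s(g\ma(\varpi^{1-o}))
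  =q^{os}(1-q^{-2s})\one_{U_0(\varpi^o)}(g).
\]
Consequently
\[
  [\bK:U_0(\varpi^o)]\,(Z_0-q^{-s}Z_{o-1})
  =\frac{q^{os}(1-q^{-2s})}{1-|\lambda|^2q^{-s}}=x^kQ(1/x)\,Z(W^\can,s).
\]
By Theorem~\ref{thm:free} there are polynomials $P_\pi$ and $P'$, attached to $Z_0$
and $Z_{o-1}$, with
\[
  xP_\pi(x+x')-P'(x+x')=x^{k+1}Q(1/x).
\]
Subtract the same identity with $x$ and $x'$ exchanged. This eliminates $P'$ and
gives the formula for $P_\pi$. The value at $q+1$ follows from \eqref{eq:pnew} and
$[\bK:U_0(\varpi^o)]=q^o(1+q^{-1})$.

For the integrality there are four cases. In the first three
$\pi=\pi(\chi_1,\chi_2)$, and $b=o(\nu)$ with $\nu:=\chi_1/\chi_2$.
\begin{enumerate}
\item Exactly one $\chi_i$ is ramified. Then $k=0$ and $Q=1-X$.
\item Both $\chi_i$ and $\nu$ are ramified. Then $k\ge1$ and $Q=(1-X)^2$.
\item Both $\chi_i$ are ramified and $\nu$ is not. Then $k=o\ge2$ and
  $Q=(1-X)^2(1-\nu(\varpi)X)(1-\nu(\varpi)^{-1}X)$.
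\item $\pi$ is supercuspidal. Then $k\ge1$ by Proposition~\ref{prop:sc}, and $Q$ is
  $1-X$ or $1-X^2$.
\end{enumerate}
For $\pi=\pi_{f,q}$ we always have $Q\in R[X]$. Also $\deg Q\le k+1$, except in case
(3) with $o=2$. That case is the condition $q\mid N_0$, and there $\deg Q=k+2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:ratio}}\label{sec:ratio}

The forms $f^\new$ and $f^\opt$ are pure tensors that agree away from $N$. An
invariant pairing on $\pi_{f,q}\otimes\widetilde\pi_{f,q}$ is unique up to a scalar.
So the global ratio is the product over $q\mid N$ of
$\cP(W_q^\new)/\cP(W_q^\opt)$. Equation~\eqref{eq:pnew}, with $\lambda=a_q$, and
Proposition~\ref{prop:opt} give the stated formula.

For the table, let $\eta_q$ be $1$, $-1$ or $0$ as $K_q$ is split, inert or
ramified. Then
\[
  L_q(\Ad(\rho_f),1)=(1-\eta_q/q)^{-1}L(\xi_q,1).
\]
If $n>0$, then $h=q^n(1-\eta_q/q)$ and $L(\xi_q,s)=1$. If $n=0$, then $h=1$, and
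$\xi_q=1$ in the inert case. If $K_q$ is a field and $a_q\ne0$, then $\chi_q$ is
unramified, so $K_q$ is ramified and $\xi_q=1$. Substitution gives all seven rows.
\qed

\begin{remark}\label{rem:compare}
Row one agrees with \cite{z3}. For odd $q$ and unramified $\chi_q$, row seven is
$4/(q+1)$. This agrees with \cite[Theorem~6.1]{z3}, although \cite[Theorem~4]{z3}
prints $4$. The other differences have the following sources.
\begin{enumerate}
\item For $E$ inert and $n=0$, the optimal period is $\zeta_E(1)=q^2/(q^2-1)$. It is
evaluated as $q^2/(q-1)^2$ in \cite[Section~6]{z3}.
\item For supercuspidal $\pi$ the new Kirillov function is $\one_{\cO^\times}$, so
$\cP(W^\new)=1$. More generally, \eqref{eq:pnew} excludes the factor $1/(q+1)$ that
appears in \cite[Section~5]{z3} when $\xi^2$ is ramified.
\item The proofs of \cite[Propositions~4.2 and~4.4]{z3} replace a sum of integrals
over overlapping sets by one integral over their union.
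\end{enumerate}
To check (3) directly, take $E$ inert and $n=1$, and give $\cO_E$ additive volume
$1$. Then \cite[Proposition~3.5]{z3} reads
\[
  \chi(-1)\cP(W^\opt)=\frac1{1-q^{-2}}\int_{E^1}\chi(t)^{-1}
  \vol\{v\in\delta^{-1}\cO_\xi:v(1-t)\in\cO_\xi\}\,dt .
\]
The volume is $q$ if $t\equiv1\bmod\varpi$, and is $q^{-1}$ otherwise. So the right
side is $q/(q+1)$, as in Proposition~\ref{prop:opt}, and not its square.
\end{remark}

\section{The constant \texorpdfstring{$c_f$}{cf}}\label{sec:cf}

\subsection{The Shimura class}
Let $p\ge5$, and put $X:=X_0(p)$ and $Y:=X_1(p)/\mu_{12}(\F_p)$ over
$\Z[1/p,\zeta_p]$. The covering $Y\to X$ is \'etale with group $\Sigma_p$, which acts
by diamond operators \cite[II, Corollary~2.3]{mazur}. Let $w$ be the Fricke
involution and $C$ the cuspidal divisor on either curve. We identify forms of
weight $2$ with sections of $\Omega^1(C)$, so the constant term $a_0$ is the residue
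at $\infty$. Fix an isomorphism $\log\colon\Sigma_p\to\Z/t\Z$, and put
$\Lambda:=\Z[\zeta_p]/t$.

Over the members of an affine cover of $X_\Lambda$ there are functions $l_i$ on
$Y_\Lambda$ with $\langle a\rangle l_i=l_i+\log a$ for $a\in\Sigma_p$. The cocycle
$l_i-l_j$ represents the Shimura class in $H^1(X_\Lambda,\cO_X)$, and
$\log\circ\,\fS_p$ is the pairing with this class under Serre duality
\cite[\S3.1]{hv}.

Call $g'\in H^0(Y_\Lambda,\Omega^1(C))$ a \emph{lift} of
$g\in H^0(X_\Lambda,\Omega^1(C))$ if $\langle a\rangle g'=g'+(\log a)g$ for all $a$.
The lifts are the sections given locally by $l_ig-\omega_i$, with $\omega_i$ a local
section of $\Omega^1(C)$ on $X_\Lambda$. They exist because
$H^1(X_\Lambda,\Omega^1(C))=0$. If $g$ is cuspidal, then
$(l_i-l_j)g=\omega_i-\omega_j$ is the coboundary of the residues of the $\omega_i$
for the sequence $0\to\Omega^1\to\Omega^1(C)\to\cO_C\to0$. Its trace is the sum of
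these residues, up to a universal sign. We choose the sign so that
\begin{equation}\label{eq:sign}
  \log\fS_p(g)=a_0(g')+a_0(wg').
\end{equation}

Away from $2$ and $3$, the next lemma is the statement of \cite[\S4]{dhrv} that
the Shimura class is a higher Eisenstein element. Write $[r]$ for the class of $r$
in $\Sigma_p$ or $\F_p^\times$, in additive notation.

\begin{lem}\label{lem:shimura}
Let $g\in M_2(\Gamma_0(p))$ have all its coefficients in $\Z$, and let $r\ne p$ be
prime. Then
\[
  \fS_p\bigl((T_r-r-1)g\bigr)=(r-1)a_0(g)[r],\qquad \fS_p\bigl((1+w)g\bigr)=0 .
\]
\end{lem}

\begin{proof}
Both arguments are cusp forms with integer coefficients, since $w=-U_p$ and
$a_0(wg)=-a_0(g)$. On forms $g'$ of weight $2$ on $Y_\C$ one has
$w\langle a\rangle w=\langle a\rangle^{-1}$ and $wT_rw=\langle r\rangle^{-1}T_r$, and so
\[
  a_0(T_rg')=a_0(g')+r\,a_0(\langle r\rangle g'),\qquad
  a_0(wT_rg')=r\,a_0(wg')+a_0(w\langle r\rangle g').
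\]
The operator $T_r$ preserves $H^0(Y,\Omega^1(C))$ by the $q$-expansion principle, and
this module commutes with base change. So these identities hold over $\Lambda$.

Let $g'$ lift $g$. Then $(T_r-r-1)g'$ lifts $(T_r-r-1)g$, and the right side of
\eqref{eq:sign} for it is
\[
  r(\log r)a_0(g)+(\log r)a_0(wg)=(r-1)(\log r)a_0(g).
\]
Also $g'-wg'$ lifts $(1+w)g$, and its two constant terms cancel.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:can}}
Let $f^\can$ be the holomorphic form of weight $(1,1)$ whose finite Whittaker
function is $\bigotimes_qW_q^\can$. Proposition~\ref{prop:new} gives
\[
  c_f=\prod_{q\mid N}P_q(q+1),\qquad N_0c_f\in R,\qquad
  \|f\|^2_\R=c_f\,\cP_\rs(f^\can).
\]

(a) Rankin's formula states that $\sum|a_n|^2n^{-s}$ has residue
$12\|f\|^2_\R/[\SL_2(\Z):\Gamma_0(N)]$ at $s=1$. The Euler factors of this series
are $(1+q^{-s})L_q(\Ad(\rho_f),s)$ for $q\nmid N$, and $(1-|a_q|^2q^{-s})^{-1}$ for
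$q\mid N$. Therefore
\[
  \|f\|^2_\R=c_f\,\frac{\sqrt{N_{\Ad}}}{2\pi^2}\,L(\Ad(\rho_f),1).
\]
The representation $\Ad(\rho_f)$ is orthogonal, so its root number is $1$
\cite{fq}. Its gamma factor is $\Gamma_\R(s)\Gamma_\R(s+1)^2$. The functional
equation then gives $\sqrt{N_{\Ad}}\,L(\Ad(\rho_f),1)=2\pi^2L'(\Ad(\rho_f),0)$,
which proves (a).

(b) Let $W=\bigotimes_{q\ne p}W_q$, with $W_q=W_q^\new$ for almost all $q$. Complete
it at $p$ by the vector $p^{-1/2}W_0\otimes\ma(p^{-1})W_0^\epsilon$, and restrict the
resulting two-variable form to the diagonal. This gives a cusp form of weight $2$,
with expansion
\begin{equation}\label{eq:gp}
  g_p(W)=\sum_{m_1,m_2\in\Q_{>0}}
  a_{p^{\ord_pm_1}}\,\overline{a_{p^{\ord_pm_2-1}}}
  \prod_{q\ne p}\frac{A_{W_q}(m_1,-m_2)}{|m_1m_2|_q^{1/2}}\;\ee((m_1+m_2)z),
\end{equation}
where $a_{p^i}:=0$ for $i<0$. In particular $g_p(W^\new)=f(z)f^*(pz)$. We define
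$g_p^\can:=g_p(W^\can)$. It has level $\Gamma_0(p)$, and its coefficients lie in
$\Zb$ by \eqref{eq:gp} and Theorem~\ref{thm:free}.

On adelic forms, the map $W\mapsto g_p(W)$ commutes with $\GL_2(\Q_q)$ for $q\ne p$.
In weight $2$ the local operator $T$ is the classical $T_q$. The trace from level
$Np$ is $[\SL_2(\Z):\Gamma_0(N)]$ times the average over $\prod_{q\mid N}\bK_q$. So
Proposition~\ref{prop:new} gives $g_p=\prod_{q\mid N}P_q(T_q)g_p^\can$, and shows
that $N_0g_p$ is integral. Its coefficients lie in $R$, because the trace map is
defined over $\Q$. Finally, $\fS_p\circ T_q=(q+1)\fS_p$ on cusp forms by
Lemma~\ref{lem:shimura}. This proves (b). \qed

\section{The multiplier \texorpdfstring{$m$}{m}}\label{sec:m}

Let $\rho_f=\Ind\chi$ for a character $\chi$ of $G_K$, with $K\subset\C$ imaginary
quadratic. View $\chi$ as a character of $K^\times\backslash\widehat K^\times$, with
uniformizers corresponding to arithmetic Frobenius elements. The local orders of
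Section~\ref{sec:local} define an order $\cO_\xi\subset K$, and
$\xi(v):=\chi(v/\bar v)$ is a character of $\Pic(\cO_\xi)$. It is nontrivial because
$f$ is cuspidal. In particular $\Pic(\cO_\xi)\ne1$, so $\cO_\xi^\times=\{\pm1\}$.
Since $\Zb/R$ is torsion-free, identities with coefficients in $R$ may be checked
with coefficients in $\Zb$.

\subsection{Supersingular theta series}
Let $\cX$ be the free abelian group on the isomorphism classes of supersingular
elliptic curves over $\overline\F_p$, and let $\cX^0$ be its subgroup of degree $0$.
For a prime $r\ne p$, let $T_r[\cE]$ be the sum of the $r+1$ quotients of $\cE$ by
subgroups of order $r$, and let $T_p[\cE]:=[\cE^{(p)}]$. Extend
\[
  \theta([\cE'],[\cE]):=\sum_{\beta\in\Hom(\cE,\cE')}\ee(z\deg\beta)\in M_2(\Gamma_0(p))
\]
bilinearly. Then $\theta(x,T_ry)=T_r\theta(x,y)$ and
$\theta(x,T_py)=-w\theta(x,y)$ \cite[\S5]{gross}.

Let $\mathbb T$ be the ring generated by these operators, and $\mathfrak I$ the
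ideal generated by $T_p-1$ and all $T_r-r-1$, so that $\mathbb T/\mathfrak I=\Z$. We
use the following theorem of Emerton \cite[Theorem~0.5]{emerton}, which rests on the
Gorenstein property at Eisenstein primes \cite{mazur}: the module $\cX$ is locally
free of rank one at every maximal ideal containing $\mathfrak I$, in every residue
characteristic. It implies that the degree map $\cX/\mathfrak I\cX\to\Z$ is an
isomorphism, so
\begin{equation}\label{eq:emerton}
  \cX^0=\mathfrak I\cX .
\end{equation}

For an isogeny $\beta\colon\cE\to\cE'$ of degree prime to $p$, and a nonzero
invariant differential $\omega'$ on $\cE'$, put
\[
  D(\beta):=(\deg\beta)^{-12}
  \left(\frac{\Delta(\cE',\omega')}{\Delta(\cE,\beta^*\omega')}\right)^{p+1}.
\]
This lies in $\F_p^\times$, because the curves and all isogenies between them can be
defined over $\F_{p^2}$. It is multiplicative under composition. An endomorphism
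$\beta$ acts on differentials by a scalar $a$ with $a^{p+1}=\deg\beta$, so
$D(\beta)=1$. Composing with dual isogenies, we see that $D(\beta)$ depends only on
$\cE$ and $\cE'$. Any two supersingular curves are linked by an isogeny of degree
prime to $p$. So $[\cE']-[\cE]\mapsto D(\beta)$ defines a homomorphism
$D\colon\cX^0\to\F_p^\times$.

This is an integral version of the higher Eisenstein element of \cite{lec} and
\cite{dhrv}. Away from $2$ and $3$, the next result corresponds to
\cite[Theorem~5.4]{dhrv}.

\begin{prop}\label{prop:ss}
For $x\in\cX$ and $y\in\cX^0$, one has $\fS_p^{12}(\theta(x,y))=-\deg(x)\,D(y)$.
\end{prop}

\begin{proof}
By \eqref{eq:emerton} there are two cases to check. First let $y=(T_r-r-1)[\cE]$.
By Lemma~\ref{lem:shimura}, the left side is $12(r-1)\deg(x)[r]$. Let $\cE_i$ be the
$r+1$ quotients of $\cE$, with differentials $\omega_i$ pulling back to $\omega$.
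Then
\[
  \prod_i\Delta(\cE_i,\omega_i)=\pm r^{12}\Delta(\cE,\omega)^{r+1}.
\]
This identity of modular forms over $\Z[1/r]$ follows from
$\Delta(rz)\prod_{i\bmod r}\Delta((z+i)/r)=\pm\Delta(z)^{r+1}$. Since
$r^{p+1}=r^2$ in $\F_p$, we get $D(y)=(24-12(r+1))[r]=-12(r-1)[r]$, as required.

Next let $y=(T_p-1)[\cE]$. The left side vanishes by Lemma~\ref{lem:shimura}. Choose
a supersingular curve $\cE_0$ defined over $\F_p$. Then $D([\cE^{(p)}]-[\cE_0])$ is
the $p$-th power of $D([\cE]-[\cE_0])\in\F_p^\times$, so $D(y)=0$.
\end{proof}

\subsection{The trace identity}
Let $p\nmid6N$. If $p$ is inert in $K$, write $\phi=\sigma\iota$ with
$\sigma\in G_K$. For a lattice $\fa\subset K$, let $\cE_\fa$ be the supersingular
reduction of $\C/\fa$ at $\fP$, and put
\[
  [\one]:=\sum_{\fa\in\Pic(\cO_K)}[\cE_\fa],\qquad
  [\xi]:=\sum_{\fb\in\Pic(\cO_\xi)}\xi(\fb)[\cE_\fb].
\]
Compare the following with \cite[Theorem~2.2]{dhrv}, which treats unramified
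characters, and with the identity for $f^\opt$ in \cite{z1}, which contains a
comparison scalar.

\begin{prop}\label{prop:trace}
If $p$ splits in $K$, then $g_p^\can=0$. If $p$ is inert in $K$, then
\[
  w_K\,g_p^\can=\chi(\sigma)\,\theta([\one],[\xi]).
\]
\end{prop}

\begin{proof}
By Proposition~\ref{prop:dih}, the term $(m_1,m_2)$ of \eqref{eq:gp} vanishes unless
$-m_2/m_1$ is a local norm at every prime $q\ne p$. This number is not a norm at
infinity. If $p$ splits, Hilbert reciprocity shows that all terms vanish. Assume
from now on that $p$ is inert.

\emph{Step 1: the lattices of isogenies.} We only use lattices in $K$ whose
completion at $p$ is $\cO_{K,p}$. The identity of $\C$ induces quasi-isogenies of
degree prime to $p$ between the curves $\cE_\fa$. These identify the rational
endomorphism algebras with one quaternion algebra $B\supset K$, and the rational
$q$-adic Tate modules with $K_q$, for $q\ne p$. With $[\fa:\fb]\in\Q_{>0}$ the
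generalized index,
\begin{gather*}
  \Hom(\cE_\fb,\cE_\fa)=\{\beta\in B:\ord_p\nrd\beta\ge0,\
  \beta\fb_q\subset\fa_q\text{ for all }q\ne p\},\\
  \deg\beta=[\fa:\fb]\nrd\beta .
\end{gather*}

Choose an id\`ele $s\in\widehat K^\times$ corresponding to $\sigma$, with $s_p$ a
unit. The main theorem of complex multiplication \cite[Theorem~5.4]{shimura}
identifies the $\sigma$-conjugate of $\C/\cO_K$ with $\C/s^{-1}\cO_K$, in such a way
that $\sigma$ acts on torsion points by $s^{-1}$. Thus $\phi=\sigma\iota$ acts by
$z\mapsto s^{-1}\bar z$. Reducing at $\fP$, we find that the Frobenius isogeny of
$\cE_{\cO_K}$ is an element $J\in B$ which acts on $K_q$ as $s_q^{-1}j$, for all
$q\ne p$. Put $\nu:=\nrd J>0$. Then
\[
  B=K\oplus KJ,\qquad \ord_p\nu=1,\qquad \nu=-\Nm(s_q)^{-1}\quad(q\ne p).
\]

For $\beta=x+yJ\in\Hom(\cE_\fb,\cE_\fa)$, define the \emph{type} of the triple
$(\fa,\fb,\beta)$ to be
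\[
  (m_1,m_2):=\bigl([\fa:\fb]\,\Nm x,\ [\fa:\fb]\,\nu\,\Nm y\bigr).
\]
Then $\deg\beta=m_1+m_2$. We compare the two sides one type at a time.

\emph{Step 2: degenerate types.} Take an id\`ele $v$ with $v_p=1$ and $\xi(v)\ne1$.
The substitution $(\fa,\fb)\mapsto(v\fa,v\fb)$ preserves the conditions on
$\beta=x$. The substitution $(\fa,\fb)\mapsto(\bar v\fa,v\fb)$ preserves those on
$\beta=yJ$. Each preserves the type and multiplies $\xi(\fb)$ by $\xi(v)$. So the
types with $m_1m_2=0$ contribute nothing to $\theta([\one],[\xi])$.

\emph{Step 3: positive types.} Let $m_1,m_2>0$. Neither side has a term of this type
unless $\ord_pm_1=2i_1$ and $\ord_pm_2=2i_2+1$ with integers $i_1,i_2\ge0$, and
$-m_2/m_1$ is a norm at every $q\ne p$. Assume these conditions. Then
$m_2/(\nu m_1)$ is a local norm everywhere, hence a global norm. Put $x:=p^{i_1}$
and $u_0:=m_1/x^2$, and choose $y\in K$ with $u_0\nu\Nm y=m_2$. Thus
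$\ord_py=i_2$. Set $\beta_0:=x+yJ$.

Pairs $(v_1,v_2)$ of elements of $K^\times$ that are units at $p$ act on the triples
of this type by
\[
  (\fa,\fb,\beta)\longmapsto(v_1\fa,\,v_2\fb,\,v_1\beta v_2^{-1}).
\]
The stabilizer of $(\fa,\fb)$ has order $2w_K$, and that of a triple has order $2$.
So the type contributes $w_K\sum\xi(\fb)$ to $\theta([\one],[\xi])$, the sum being
over orbits.

If $x'+y'J$ occurs in such a triple, then $x'/x$ and $y'/y$ are units at $p$ with
the same norm. By Hilbert's Theorem~90, and because $p$ is inert, every orbit
therefore contains a triple with $\beta=\beta_0$. The stabilizer of $\beta_0$ is the
diagonal $\Z_{(p)}^\times$. Hence the orbits correspond to the pairs $(\fa,\fb)$,
modulo $\Z_{(p)}^\times$, such that for all $q\ne p$
\[
  (x+ys_q^{-1}j)\fb_q\subset\fa_q,\qquad \vol(\fb_q)/\vol(\fa_q)=|u_0|_q .
\]
For almost all $q$ these conditions force $\fa_q=\fb_q=\bar\fb_q$, which leaves only
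the trivial class. As $\Q$ has class number one, the set of orbits is the product of
the local sets in \eqref{eq:count}, taken with $t_1=x$ and $t_2=y/s_q$.

Since $u_0\Nm t_1=m_1$ and $u_0\Nm t_2=-m_2$, the term $(m_1,m_2)$ of \eqref{eq:gp}
has coefficient
\[
  \chi_p(p)^{i_1-i_2}\prod_{q\ne p}\chi_q(-xs_q/y)\sum\xi(\fb)
  =\chi(-xs/y)\sum\xi(\fb)=\chi(\sigma)\sum\xi(\fb).
\]
This proves the identity.
\end{proof}

\subsection{The elliptic unit}
For an invertible $\cO_\xi$-ideal $\fb$, put
$\Delta_\fb:=\Delta(\fb)/\Delta(\cO_\xi)$ and $\Nm\fb:=[\cO_\xi:\fb]$. We use the
following classical facts \cite[Chapters~11 and~12]{lang}. The number $\Delta_\fb$
lies in the ring class field of $\cO_\xi$, where it generates the ideal $\fb^{-12}$.
An id\`ele $v$ acts on it by
$\Delta_\fb\mapsto\Delta_{v^{-1}\fb}/\Delta_{v^{-1}\cO_\xi}$, and
$\iota\Delta_\fb=\Delta_{\bar\fb}$. In particular, for
$\tau\in G_\Q\smallsetminus G_K$, the number
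\[
  \epsilon_{\fb,\tau}:=(\Nm\fb)^{12}\,\Delta_\fb\cdot\tau(\Delta_\fb)
\]
is a unit, and it depends only on $\tau$ and the class of $\fb$.

\begin{prop}\label{prop:unit}
There is an element $u_\Delta\in\cU$ such that, for all $\sigma\in G_K$,
\[
  u_\Delta(x_\sigma)=0,\qquad
  u_\Delta(x_{\sigma\iota})=\sum_{\fb\in\Pic(\cO_\xi)}
  \epsilon_{\fb,\sigma\iota}\otimes\chi(\sigma)\xi(\fb).
\]
It satisfies $-h_K\Reg_\R(u_\Delta)=12w_KL'(\Ad(\rho_f),0)$.
\end{prop}

\begin{proof}
Let $\mathcal A:=\overline\Q^\times/K^{\times12}$. It contains $\Zb^\times$, because
$\cO_K^{\times12}=1$. The image of $\Delta_\fb$ in $\mathcal A$ depends only on the
class of $\fb$. Put
\[
  \upsilon:=\sum_\fb\Delta_\fb\otimes\xi(\fb)\in\mathcal A\otimes\Zb .
\]
Since $\sum\xi(\fb)=0$, we have $\sigma\upsilon=\xi(\sigma)\upsilon$ for
$\sigma\in G_K$. Also $\iota\upsilon=\sum\Delta_\fb\otimes\xi(\fb)^{-1}$.

Choose a basis in which $\rho_f(\iota)=\mw$ and $\rho_f(\sigma)$ is diagonal with
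entries $\chi(\sigma)$ and $\chi(\iota\sigma\iota)$. For $x=(x_{ij})\in M_{\Ad}$, set
\[
  u_\Delta(x):=\frac{x_{12}}2\,\upsilon+\frac{x_{21}}2\,\iota\upsilon .
\]
The coefficients lie in $\Zb$. This map is $R[G_\Q]$-linear, and it kills $x_\sigma$
for $\sigma\in G_K$. Moreover
\[
  u_\Delta(x_{\sigma\iota})=\chi(\sigma)\upsilon+\chi(\iota\sigma\iota)\,\iota\upsilon
  =\chi(\sigma)(1+\sigma\iota)\upsilon .
\]
The last expression is the stated element of $\Zb^\times\otimes\Zb$. In the middle
expression, the coefficient of $\Delta_\fb$ is
$\chi(\sigma)\xi(\fb)+\chi(\iota\sigma\iota)\xi(\fb)^{-1}$. This is a value of
$\Tr\rho_f$, so it lies in $R$. As $\Zb/R$ is torsion-free, $u_\Delta$ takes values
in $\Zb^\times\otimes R$. Thus $u_\Delta\in\cU$.

By \eqref{eq:tate}, $L(\xi,s)$ is the sum of $\xi(\fb)\Nm\fb^{-s}$ over the integral
invertible ideals of $\cO_\xi$. Hence
\[
  L(\xi,s)=L(\xi^{-1},s)=\frac12\sum_{\fb\in\Pic(\cO_\xi)}\xi(\fb)\,(\Nm\fb)^s
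  \sum_{0\ne z\in\fb}|z|^{-2s}.
\]
By Kronecker's limit formula, the inner sum is
$-1-\frac{s}{12}\log|\Delta(\fb)|^2+O(s^2)$. So $L(\xi,0)=0$ and
$L'(\xi,0)=-\frac1{24}\Reg_\R(u_\Delta)$. Finally
$L(\Ad(\rho_f),s)=L(\eta_K,s)L(\xi,s)$, where the quadratic character $\eta_K$ of $K$
has $L(\eta_K,0)=2h_K/w_K$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hv}}
The real identity follows from Theorem~\ref{thm:can}(a) and
Proposition~\ref{prop:unit}. By Theorem~\ref{thm:can}(b), it remains to prove that
\begin{equation}\label{eq:final}
  \fS_p^{12}(w_K\,g_p^\can)=-h_K\Reg_{\F_p^\times}(u_\Delta).
\end{equation}
If $p$ splits, then $g_p^\can=0$ and $u_\Delta(x_\phi)=0$, so both sides vanish.

Let $p$ be inert, with $\phi=\sigma\iota$. Represent each class of $\Pic(\cO_\xi)$ by
an ideal $\fb\supset\cO_\xi$ of index prime to $p$. The isogeny
$\C/\cO_\xi\to\C/\fb$ has degree $(\Nm\fb)^{-1}$ and pulls $dz$ back to $dz$.
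Therefore
\[
  D([\cE_\fb]-[\cE_{\cO_\xi}])\equiv(\Nm\fb)^{12}\Delta_\fb^{p+1}
  \equiv\epsilon_{\fb,\phi}\pmod\fP .
\]
It follows that $\Reg_{\F_p^\times}(u_\Delta)=\chi(\sigma)D([\xi])$. On the other
hand, $\deg[\one]=h_K$ and $\deg[\xi]=0$. By Propositions~\ref{prop:ss}
and~\ref{prop:trace}, the left side of \eqref{eq:final} is
$-h_K\chi(\sigma)D([\xi])$. This proves \eqref{eq:final} and the theorem. \qed

\begin{example}
We check the normalizations on $f=\eta(z)\eta(23z)$. Here $c_f=N_0=1$, and
$\|f\|^2_\R=3\log\gamma$ for the real root $\gamma$ of $X^3-X-1$. Take $p=11$, so
that $\Sigma_{11}$ has order $5$, and let $g$ be the newform of weight $2$ and level
$11$. The trace acts on $f(z)f(11z)$ as $1+U_{23}$, which gives $g_{11}=-g$. Applied
to the form $1+12\ee(2z)+\cdots$ with $r=2$, Lemma~\ref{lem:shimura} gives
$\fS_{11}(12g)=[2]$. Hence $\fS_{11}(g_{11})=2[2]$. On the other side, the root of
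$X^3-X-1$ in $\F_{11}$ is $6=2^{-1}$, and $3[6]=2[2]$ in $\Sigma_{11}$.
\end{example}

\end{document}
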